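\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\msg}{\mathsf{m}}
\newcommand{\pe}{p_{\mathrm{e}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_p}

\begin{document}

\title{Strict Loss of Capacity under Mismatched Decoding:\\ A Converse for Arbitrary Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
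\maketitle

\begin{abstract}
This paper asks when the design of the codebook can fully compensate for a mismatched decoding metric. A single-letter upper bound on the mismatch capacity is derived by interpolating along a path of auxiliary channels. For finite-input channels with smooth output densities, it shows that the mismatch capacity is strictly below the Shannon capacity unless the metric is aligned with the log-likelihood ratio on some pair of inputs. For binary inputs this yields a complete characterization: the only capacity-achieving metrics are those equivalent to maximum likelihood. It also follows that nearest-neighbor decoding loses capacity on every finite real constellation unless the noise density is Gaussian up to a periodic factor. For a broad class of small perturbations of the optimal metric, the true loss is shown to have the same quadratic order as the random-coding loss, including in cases where the tightest previous upper bound detects no loss. Finally, the true capacity regions of mismatched successive and maximum-metric decoding for the multiple-access channel are shown to be incomparable.
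\end{abstract}

\section{Introduction}

In mismatched decoding \cite{CN,MKLS,Survey}, the receiver is committed to a fixed rule, and only the codebook is left to design. Consider a memoryless channel $W$ with a finite input alphabet $\Xc$, a standard Borel output alphabet $\Yc$, and output distribution $W_x$ under input $x$. A message $\msg$, uniform on $\{1,\dots,M\}$, is mapped to a codeword $\xv^{(\msg)}\in\Xc^n$, and the decoder outputs
\begin{equation}
    \hat{\msg}=\arg\max_{j}\prod_{i=1}^n q(x_i^{(j)},y_i), \label{eq:decoder}
\end{equation}
with ties counted as errors. We write $d_x(y)=\log q(x,y)$. Except in Theorem \ref{thm:mac}, we assume that $q>0$ and that
\begin{equation}
    \int |d_x-d_{x'}|\,dW_x<\infty\qquad\text{for all }x,x'\in\Xc. \label{eq:integrable}
\end{equation}
A sequence of codebooks is \emph{reliable} if $\pe=\PP[\hat{\msg}\ne\msg]\to0$. The \emph{mismatch capacity} $C_q(W)$ is the supremum of the rates of reliable sequences, and $C(W)$ is the Shannon capacity.

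We study the question of which metrics satisfy $C_q(W)=C(W)$. It is of interest for the following reasons:
\begin{itemize}
    \item The penalties usually attributed to nearest-neighbor decoding \cite{LapNN} and to bit-interleaved coded modulation (BICM) \cite{BICM} are computed from random-coding rates. Even when these rates are ensemble-tight, they leave open the possibility that a better codebook has no penalty at all.
    \item This possibility does occur. For two parallel binary symmetric channels with different crossover probabilities and minimum-distance decoding, standard random coding falls short of $C(W)$, whereas a product codebook achieves it \cite{LapMAC}.
    \item The same difficulty arises in multiuser problems. Scarlett, Martinez and Guill\'en i F\`abregas \cite{Successive} compared successive and maximum-metric decoding for the multiple-access channel (MAC) under random coding, and asked how the \emph{true} capacity regions compare. Any answer requires converses that hold for all codebooks.
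\end{itemize}

\subsection{Previous Work and Contributions}

The basic achievable rates are the generalized mutual information (GMI) and the LM rate \cite{CN,MKLS,KS,GLT}. We will use the fact that, for any input distribution $P$, the rate
\begin{equation}
    \EE\bigg[\log\frac{q(X,Y)}{\sum_{x}P(x)q(x,Y)}\bigg],\qquad (X,Y)\sim P\times W, \label{eq:gmi}
\end{equation}
is achievable \cite{KS,GLT}. The LM rate equals the mutual information only for metrics equivalent to maximum likelihood (ML) \cite{CN,MKLS}. Balakirsky \cite{Balakirsky} reported that the LM rate is the mismatch capacity of every binary-input discrete memoryless channel (DMC), which would have answered our question for such channels. That claim was refuted in \cite{Counter}, and the flaws in its proof were recently located in \cite{Diagnosis}. Multi-letter capacity formulas are known \cite{General}, including for stochastic decoders \cite{Molina}, but they are difficult to evaluate.

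Single-letter upper bounds were obtained by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG1,KG2} and by Somekh-Baruch \cite{Multicast,Genie}. The tightest of these, and the work closest to ours, is \cite[Thm.~1]{Genie}. It states for a DMC that
\begin{equation}
    C_q(W)\le\overline{C}_q(W)\triangleq\max_{P_X}\min_{P_{Z|XY}}I(X;Z). \label{eq:genie}
\end{equation}
Here $Z$ has a finite alphabet, and the minimum is over those $P_{Z|XY}$ for which $\EE[d_{X'}(Y)]\ge\EE[d_X(Y)]$ for every auxiliary variable $U$ generated from $(X,Z)$, where $X'$ is drawn afresh from $P_{X|UZ}$. This bound can be far below $C(W)$. However, we show in Proposition \ref{prop:compare} that it can miss the loss entirely when the mismatch is mild.

Our contributions are as follows:
\begin{enumerate}
    \item We give an upper bound based on a \emph{path} of auxiliary channels (Theorem \ref{thm:path}). The auxiliary channel whose capacity appears in the bound need not satisfy a condition like that of \eqref{eq:genie}. A condition of that kind is imposed only at the far end of the path.
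    \item Our main result is that mismatch strictly reduces capacity on channels with smooth output densities, unless some pair of inputs is aligned (Theorem \ref{thm:loss}). For binary inputs, we obtain a necessary and sufficient condition for $C_q(W)=C(W)$ (Corollary \ref{cor:binary}). To our knowledge, no such characterization was previously known.
    \item We determine the order of the loss for a broad class of small mismatches (Theorem \ref{thm:order}).
    \item We answer the question of \cite{Successive}: neither capacity region contains the other in general (Theorem \ref{thm:mac}).
\end{enumerate}
Theorem \ref{thm:loss} also applies to all sufficiently fine quantizations of a smooth channel, but we do not prove its analog for every DMC.

Two ingredients are taken from earlier work. The use of a competitor that is conditionally independent of the transmitted codeword given an auxiliary output comes from \cite{Genie}; the resulting symmetry is known in statistical physics as the Nishimori identity \cite{Nishimori}. The differentiation of a conditional entropy via extrinsic posteriors is the basis of the generalized area theorem \cite{GEXIT}; see also \cite{PV}. What is new here is the use of the decoder's success as a constraint on that derivative at every point of a path, together with the construction of the path.

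\subsection{Notation}

Logarithms are natural. Vectors of length $n$ are written in bold, and $\Zv_{\sim i}$ is $\Zv$ with its $i$-th entry removed. The set of distributions on $\Xc$ is $\Pc(\Xc)$. For $p\in\Pc(\Xc)$, we write $I(p,W)$ for the mutual information, and
\begin{equation}
    g(p)\triangleq\sum_{x\ne x'}p_xp_{x'}=1-\sum_xp_x^2 .
\end{equation}
For a given codebook, $P_i$ is the distribution of the $i$-th transmitted symbol. The distance between two metrics is
\begin{equation}
    \dist(q,\tilde q)\triangleq\max_x\int\max_{x'}\big|(d_x-d_{x'})-(\tilde d_x-\tilde d_{x'})\big|\,dW_x ,
\end{equation}
where $\tilde d_x=\log\tilde q(x,\cdot)$.

\section{Main Results}

\subsection{A General Upper Bound}

A \emph{test channel} is a Markov kernel from $\Xc\times\Yc$ to a standard Borel space. Given $p\in\Pc(\Xc)$, draw $(X,Y)\sim p\times W$, and draw $Z$ from the test channel. Then draw a \emph{replica} $X'$ from $P_{X|Z}(\cdot|Z)$, conditionally independently of $(X,Y)$ given $Z$. We define
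\begin{equation}
    h(p)\triangleq H(X|Z),\qquad \Delta(p)\triangleq\EE[d_X(Y)-d_{X'}(Y)],\qquad \zeta(p)\triangleq\PP[X\ne X'],
\end{equation}
and we let $V$ be the induced channel from $X$ to $Z$. Jensen's inequality gives $\zeta(p)\le g(p)$.

A family of test channels with a common output space, indexed by $\tau\in[\tau_0,\tau_1]$, is a \emph{regular path} if each $V_\tau(\cdot|x)$ is continuous in $\tau$ in total variation, and $\partial_\tau h_\tau(p)$ exists and is jointly continuous in $(\tau,p)$.

\begin{thm}\label{thm:path}
    Suppose that a regular path and constants $\mu\ge0$, $a>0$ satisfy, for all $p\in\Pc(\Xc)$,
    \begin{align}
        \partial_\tau h_\tau(p)&\ge\mu\,\Delta_\tau(p)\qquad\text{for all }\tau\in[\tau_0,\tau_1], \label{eq:along}\\
        \Delta_{\tau_1}(p)&\le-a\,\zeta_{\tau_1}(p). \label{eq:end}
    \end{align}
    (If $\tau_0=\tau_1$, only \eqref{eq:end} is required.) Then every reliable sequence of codebooks satisfies
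    \begin{equation}
        \frac1n\log M\le\frac1n\sum_{i=1}^nI(P_i,V_{\tau_0})+o(1), \label{eq:pathbound}
    \end{equation}
    and hence $C_q(W)\le C(V_{\tau_0})$. Moreover, $C_{\tilde q}(W)\le C(V_{\tau_0})+o(1)$ as $\dist(q,\tilde q)\to0$.
\end{thm}
\begin{proof}
    See Section \ref{sec:proofpath}.
\end{proof}

Condition \eqref{eq:end} says that at the end of the path, a replica that differs from the input has the larger metric on average. A reliable codebook must therefore be almost determined by the output of $V_{\tau_1}$. Condition \eqref{eq:along} carries this conclusion back to $V_{\tau_0}$. The theorem applies to DMCs as well as to continuous outputs.

\subsection{Strict Loss of Capacity}

We say that $(W,q)$ is \emph{smooth on $\Oc$} if $\Oc\subseteq\Yc$ is an open subset of $\RR^k$ on which each $W_x$ has a positive $C^\infty$ density $w_x=e^{\ell_x}$ and each difference $d_x-d_{x'}$ is $C^\infty$. The set $\Oc$ may be small or disconnected, and nothing is assumed outside it. Two inputs $x\ne x'$ are \emph{misaligned} if
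\begin{equation}
    \nabla(d_x-d_{x'})\quad\text{and}\quad\nabla(\ell_x-\ell_{x'})
\end{equation}
are linearly independent over $\RR$ as vector fields on $\Oc$. Otherwise they are \emph{aligned}.

\begin{thm}\label{thm:loss}
    Let $(W,q)$ be smooth on $\Oc$ with $|\Xc|\ge2$, and suppose that every two distinct inputs are misaligned. Then there is a constant $c>0$ such that every reliable sequence of codebooks satisfies
    \begin{equation}
        \frac1n\log M\le\frac1n\sum_{i=1}^n\big(I(P_i,W)-c\,g(P_i)\big)+o(1). \label{eq:loss}
    \end{equation}
    In particular, $C_q(W)<C(W)$. Moreover, there are $c',\eta>0$ such that $C_{\tilde q}(W)\le C(W)-c'$ whenever $\dist(q,\tilde q)\le\eta$.
\end{thm}
\begin{proof}
    See Section \ref{sec:proofloss}.
\end{proof}

It would not be enough to assume that one pair is misaligned. For example, take two parallel channels, and let $d_x$ be a sum of their log-likelihoods with unequal positive weights. A product codebook then achieves capacity, as in \cite{LapMAC}. For binary inputs there is only one pair, and the theorem becomes a characterization.

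\begin{cor}\label{cor:binary}
    Let $\Xc=\{0,1\}$, $\Yc=\RR^k$ and $C(W)>0$. Suppose that $W_0,W_1$ have positive densities, and that $\ell_0$, $\ell_1$ and $d_1-d_0$ are locally Lipschitz and are $C^\infty$ outside a closed set of measure zero. Then $C_q(W)=C(W)$ if and only if
    \begin{equation}
        d_1-d_0=s(\ell_1-\ell_0)+b\qquad\text{for some }s>0\text{ and }b\in\RR. \label{eq:affine}
    \end{equation}
\end{cor}
\begin{proof}
    See Appendix \ref{app:binary}.
\end{proof}

\subsubsection*{Examples}

\emph{Nearest-neighbor decoding.} Let $\Xc\subset\RR$ be any finite constellation with at least two points, and let $d_x(y)=-(y-x)^2$. Suppose that the channel adds noise with a finite mean and density $e^{-\varphi}$, where $\varphi$ is locally Lipschitz and is $C^\infty$ outside a finite set. Each $d_x-d_{x'}$ is affine and non-constant. Hence $x$ and $x'$ are aligned only if $\varphi(z+x-x')-\varphi(z)$ is affine in $z$. This means that $\varphi$ is a quadratic plus a function of period $x-x'$, and the quadratic is strictly convex since $e^{-\varphi}$ is integrable. Therefore, $C_q(W)<C(W)$ \emph{unless the noise density is a Gaussian density times a periodic function}. In particular, no codebook achieves the capacity of the constellation in Laplace or logistic noise, at any signal-to-noise ratio.

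\emph{BICM.} Consider Gray-labeled $\Xc=\{\pm1,\pm3\}$ in Gaussian noise of variance $\sigma^2$, with $q$ equal to the product of the two bit likelihoods \cite{BICM}. Each $\ell_x-\ell_{x'}$ is affine and non-constant. Each $d_x-d_{x'}$ is one of $\pm L_1$, $\pm L_2$ and $\pm L_1\pm L_2$, where
\begin{equation}
    L_1=\log\frac{w_1+w_3}{w_{-1}+w_{-3}},\qquad L_2=\log\frac{w_{-1}+w_1}{w_{-3}+w_3}.
\end{equation}
The function $L_2$ is even and non-constant. The function $L_1$ is odd, with slope below $4/\sigma^2$ at the origin and slope tending to $4/\sigma^2$ at infinity. Thus no $d_x-d_{x'}$ is affine, and $C_q(W)<C(W)$ for every $\sigma>0$. The same holds for Gray-labeled 16-QAM, where each difference is a sum of such functions of the two real coordinates.

\subsection{The Order of the Loss}

The constant $c$ in Theorem \ref{thm:loss} may be very small. We next show that, in many cases, random coding predicts the true loss to within a constant factor.

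Let $\Xc=\{0,1\}$, and let $\lambda=\log(dW_1/dW_0)$ be finite and integrable under both inputs. Consider metrics $q_\epsilon$ with
\begin{equation}
    d_1-d_0=\lambda+\epsilon e, \label{eq:perturb}
\end{equation}
where $e$ is bounded and measurable. Suppose that $(W,q_\epsilon)$ is smooth on an interval $\Oc\subseteq\RR$ on which $\lambda'>0$. Let $\pi(y)=\PP[X=1|Y=y]$ under the capacity-achieving input. Then $\pi$ is strictly increasing on $\Oc$, so any function on $\Oc$ can be viewed as a function of $\pi$.

\begin{thm}\label{thm:order}
    If $e'/\lambda'$ is not a concave function of $\pi$ on $\Oc$, then there is a constant $c>0$ such that, for all sufficiently small $\epsilon>0$,
    \begin{equation}
        c\,\epsilon^2\le C(W)-C_{q_\epsilon}(W)\le\tfrac18\|e\|_\infty^2\,\epsilon^2 . \label{eq:order}
    \end{equation}
\end{thm}
\begin{proof}
    See Section \ref{sec:prooforder}.
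\end{proof}

The hypothesis holds for at least one of $e$ and $-e$, unless $e'/\lambda'$ is affine in $\pi$. It also holds for every non-zero smooth $e$ with compact support in $\Oc$. In the following example of this kind, the bound \eqref{eq:genie} misses the loss.

\begin{prop}\label{prop:compare}
    Let $W$ be the binary-input Gaussian channel, and let $e$ be smooth, compactly supported and non-zero. For every sufficiently small $\epsilon>0$, there exist $c'>0$ and a sequence of DMCs and metrics $(W^{(j)},q^{(j)})$, obtained by quantizing the output of $(W,q_\epsilon)$, such that
    \begin{equation}
        C_{q^{(j)}}(W^{(j)})\le C(W)-c'\quad\text{for all }j,\qquad\text{but}\qquad \liminf_{j\to\infty}\overline{C}_{q^{(j)}}(W^{(j)})\ge C(W).
    \end{equation}
\end{prop}
\begin{proof}
    See Appendix \ref{app:compare}.
\end{proof}

\subsection{The Multiple-Access Channel}

Consider a two-user MAC with independent uniform messages, codebooks $\{\xv_1^{(i)}\}_{i\le M_1}$ and $\{\xv_2^{(j)}\}_{j\le M_2}$, and a product metric $q^n(\xv_1,\xv_2,\yv)$. The maximum-metric decoder maximizes $q^n$ over all pairs. The successive decoder of \cite{Successive} is
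\begin{equation}
    \hat{\msg}_1=\arg\max_i\sum_jq^n(\xv_1^{(i)},\xv_2^{(j)},\yv),\qquad
    \hat{\msg}_2=\arg\max_jq^n(\xv_1^{(\hat{\msg}_1)},\xv_2^{(j)},\yv). \label{eq:successive}
\end{equation}
Ties are again errors. Let $\Rc_{\mathrm{max}}$ and $\Rc_{\mathrm{suc}}$ be the two capacity regions under the average error probability.

If the hypothesis of Theorem \ref{thm:loss} holds with $\Xc=\Xc_1\times\Xc_2$, then both decoders lose rate. For maximum-metric decoding, each $P_i$ in \eqref{eq:loss} is a product distribution, so the sum rate is bounded away from the matched sum capacity. For successive decoding, fix the value of $\msg_1$ with the smallest conditional error probability. The second step of \eqref{eq:successive} is then a reliable maximum-metric decoder, so $R_2$ is bounded away from $\max I(X_2;Y|X_1)$.

The following result compares the two regions directly. Its proof is elementary and does not use Theorem \ref{thm:path}.

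\begin{thm}\label{thm:mac}
    For discrete memoryless MACs with non-negative metrics, the following hold:
    \begin{enumerate}
        \item We always have $\frac12\Rc_{\mathrm{max}}\subseteq\Rc_{\mathrm{suc}}$.
        \item For every $k\ge2$, there is a MAC and a metric such that $\Rc_{\mathrm{max}}=[0,\log k]^2$, while $R_1+R_2\le\log(4k)$ throughout $\Rc_{\mathrm{suc}}$.
        \item For every $k\ge3$, there is a MAC and a metric such that $\Rc_{\mathrm{suc}}=[0,\log k]^2$, while $\Rc_{\mathrm{max}}=\{0\}\times[0,\log k]$.
    \end{enumerate}
\end{thm}
\begin{proof}
    See Appendix \ref{app:mac}.
\end{proof}

Thus, neither region contains the other in general. Successive decoding loses at most a factor of two, this factor is best possible, and there is no such bound in the other direction.

\section{Proof of Theorem \ref{thm:path}}\label{sec:proofpath}

We prove all of the claims together. Consider a sequence of codebooks that is reliable for a metric $\tilde q$ with $\eta\triangleq\dist(q,\tilde q)<\infty$; the case $\tilde q=q$ has $\eta=0$. Let $\Xv$ be the transmitted codeword and $\Yv$ the output. For a given $\tau$, generate $\Zv$ by applying the test channel independently to each $(X_i,Y_i)$. Draw $\Xv'$ from the posterior of $\Xv$ given $\Zv$, conditionally independently of $(\Xv,\Yv)$.

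\subsection*{\bf Step 1: The Replica Cannot Win}

Let $G(x,y)=\max_{x'}|\tilde d_x(y)-\tilde d_{x'}(y)|$. This is $W_x$-integrable, by \eqref{eq:integrable} and $\eta<\infty$. Since $\Xv'$ is a codeword, the sum $\sum_i(\tilde d_{X_i}(Y_i)-\tilde d_{X_i'}(Y_i))$ is non-negative whenever decoding succeeds. It is always at least $-\sum_iG(X_i,Y_i)$. Truncating $G$ at a level $L$, and then replacing $\tilde d$ by $d$, we obtain
\begin{equation}
    \sum_{i=1}^n\EE\big[d_{X_i}(Y_i)-d_{X_i'}(Y_i)\big]\ge-n\xi_n, \label{eq:replica}
\end{equation}
where
\begin{equation}
    \xi_n\triangleq\eta+\inf_{L>0}\Big(L\pe+\max_x\int_{\{G(x,\cdot)>L\}}G(x,y)\,dW_x(y)\Big).
\end{equation}
Note that $\xi_n$ does not depend on $\tau$, and that $\xi_n\to\eta$.

\subsection*{\bf Step 2: Reduction to a Single Letter}

Let $U_i\in\Pc(\Xc)$ be the conditional distribution of $X_i$ given $\Zv_{\sim i}$. By memorylessness, $(Y_i,Z_i)$ is independent of $\Zv_{\sim i}$ given $X_i$. Hence, conditioned on $\Zv_{\sim i}$, the tuple $(X_i,Y_i,Z_i,X_i')$ is distributed as $(X,Y,Z,X')$ with $p=U_i$. It follows that
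\begin{equation}
    H(X_i|\Zv)=\EE[h_\tau(U_i)],\qquad\PP[X_i\ne X_i']=\EE[\zeta_\tau(U_i)],
\end{equation}
and that \eqref{eq:replica} can be written as
\begin{equation}
    \sum_{i=1}^n\EE[\Delta_\tau(U_i)]\ge-n\xi_n. \label{eq:replica1}
\end{equation}

\subsection*{\bf Step 3: The Entropy Along the Path}

Let $F(\tau)=H(\Xv|\Zv)$, and suppose that $\tau_0<\tau_1$. To differentiate $F$, temporarily give coordinate $i$ its own parameter $\tau^{(i)}$. The chain rule gives
\begin{equation}
    H(\Xv|\Zv)=\EE[h_{\tau^{(i)}}(U_i)]+H(\Xv_{\sim i}|X_i,\Zv_{\sim i}).
\end{equation}
Neither the last term nor the law of $U_i$ depends on $\tau^{(i)}$. The $i$-th partial derivative is therefore $\EE[\partial_\tau h_{\tau^{(i)}}(U_i)]$.

This derivative is continuous in all $n$ parameters. Indeed, the law of $(X_i,\Zv_{\sim i})$ is continuous in total variation. If two such laws are within $\theta$ in $L^1$, then so are their $\Zv_{\sim i}$-marginals, and their posteriors are within $2\theta$ in mean $L^1$ distance. Continuity then follows since $\partial_\tau h_\tau(p)$ is bounded and uniformly continuous.

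We may thus add the partial derivatives. Using \eqref{eq:along} and \eqref{eq:replica1}, we obtain
\begin{equation}
    F'(\tau)=\sum_{i=1}^n\EE[\partial_\tau h_\tau(U_i)]\ge\mu\sum_{i=1}^n\EE[\Delta_\tau(U_i)]\ge-n\mu\xi_n ,
\end{equation}
and hence
\begin{equation}
    F(\tau_0)\le F(\tau_1)+n\mu(\tau_1-\tau_0)\xi_n. \label{eq:transport}
\end{equation}
This is also trivially true when $\tau_0=\tau_1$.

\subsection*{\bf Step 4: The End of the Path}

At $\tau=\tau_1$, combining \eqref{eq:end} and \eqref{eq:replica1} gives $\frac1n\sum_i\PP[X_i\ne X_i']\le\xi_n/a$. Define $\phi(t)=-t\log t-(1-t)\log(1-t)+t\log|\Xc|$, which is concave, and is increasing on $[0,\frac12]$. Since $X_i\to\Zv\to X_i'$ is a Markov chain, Fano's inequality gives
\begin{equation}
    F(\tau_1)\le\sum_{i=1}^nH(X_i|X_i')\le n\phi(\xi_n/a) \label{eq:endentropy}
\end{equation}
whenever $\xi_n\le a/2$.

\subsection*{\bf Step 5: Deduce the Bound on the Rate}

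Fano's inequality also gives $H(\msg|\Xv)\le H(\msg|\Yv)\le\log2+\pe\log M$. At $\tau=\tau_0$, we have $H(\Xv)=I(\Xv;\Zv)+F(\tau_0)$ and $I(\Xv;\Zv)\le\sum_iI(P_i,V_{\tau_0})$. Combining these with \eqref{eq:transport} and \eqref{eq:endentropy} yields
\begin{equation}
    (1-\pe)\log M\le\sum_{i=1}^nI(P_i,V_{\tau_0})+n\mu(\tau_1-\tau_0)\xi_n+n\phi(\xi_n/a)+\log2 .
\end{equation}
For $\eta=0$, this gives \eqref{eq:pathbound}. Taking $n\to\infty$ and then $\eta\to0$ gives the final claim.

\section{Proof of Theorem \ref{thm:loss}}\label{sec:proofloss}

Subtracting the same function of $y$ from every $d_x$ changes neither the decoder nor $\Delta$. We may therefore assume that each $d_x$ is smooth on $\Oc$. We write $\nabla d=(\nabla d_x)_{x\in\Xc}$ and $\nabla\ell=(\nabla\ell_x)_{x\in\Xc}$.

\subsection*{\bf Step 1: Test Channels that Displace the Output}

Fix a compact set $S\subset\Oc$. Let $v=(v_x)_{x\in\Xc}$ be a family of smooth vector fields supported in $S$, and let $\|v\|$ be the largest of their $C^2$ norms. For small $\|v\|$, the map $T_x(y)=y+v_x(y)$ is a diffeomorphism of $\RR^k$ that fixes every point outside $S$, and hence maps $S$ onto itself. We let $T_x$ act as the identity on $\Yc\setminus\Oc$, and we use the test channel
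\begin{equation}
    Z=T_X(Y).
\end{equation}
The associated quantities are denoted by $V_v$, $h_v$ and $\Delta_v$. The law of $Z$ given $X=x$ agrees with $W_x$ outside $S$, and on $\Oc$ it has the density $w_x^v=(w_x/\det DT_x)\circ T_x^{-1}$. Writing $\ell_x^v=\log w_x^v$, we have uniformly on $S$ that
\begin{equation}
    w_x^v=w_x\big(1+O(\|v\|)\big),\qquad\nabla\ell_x^v=\nabla\ell_x+O(\|v\|). \label{eq:close}
\end{equation}

For two families $\alpha,\beta$ of vector fields, define
\begin{equation}
    \ip{\alpha}{\beta}\triangleq\frac12\sum_{x,x'}\int_S\frac{p_xp_{x'}w_xw_{x'}}{w_p}\,(\alpha_x-\alpha_{x'})\cdot(\beta_x-\beta_{x'})\,dy,\qquad w_p\triangleq\sum_xp_xw_x . \label{eq:form}
\end{equation}
This is the average over outputs in $S$ of the posterior covariance of $\alpha_X(Y)$ and $\beta_X(Y)$. Let $\ip{\alpha}{\beta}^v$ be the same expression with $w^v$ in place of $w$. On $S$, the ratio $w_xw_{x'}/w_p$ is bounded above and below by positive constants that do not depend on $p$. Together with \eqref{eq:close}, this gives
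\begin{equation}
    \ip{\alpha}{\beta}=O\big(\|\alpha\|_\infty\|\beta\|_\infty\,g(p)\big),\qquad
    \ip{\alpha}{\beta}^v-\ip{\alpha}{\beta}=O\big(\|v\|\,\|\alpha\|_\infty\|\beta\|_\infty\,g(p)\big), \label{eq:formbounds}
\end{equation}
where the suprema are taken over $S$.

\subsection*{\bf Step 2: An Auxiliary Lemma}

The factor $g(p)$ in the following error terms is important, since Theorem \ref{thm:path} requires inequalities for all $p$, including those close to a point mass.

\begin{lem}\label{lem:expand}
    For all sufficiently small $\|v\|$ and all $p\in\Pc(\Xc)$,
    \begin{align}
        \Delta_v(p)&=-\ip{v}{\nabla d}+O\big(\|v\|^2g(p)\big), \label{eq:expD}\\
        I(p,V_v)&=I(p,W)+\ip{v}{\nabla\ell}+O\big(\|v\|^2g(p)\big). \label{eq:expI}
    \end{align}
    If $v$ depends smoothly on $\tau$ and $u=\partial_\tau v$, then the resulting path is regular, and
    \begin{equation}
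        \partial_\tau h_v(p)=-\ip{u}{\nabla\ell}+O\big(\|u\|\,\|v\|\,g(p)\big). \label{eq:exph}
    \end{equation}
    The implied constants depend only on $S$, on the densities near $S$, and on a bound on the first two derivatives of the $d_x$ near $S$.
\end{lem}
\begin{proof}
    Let $D=d_X-d_{X'}$. The variable $D(Z)$ is integrable, since $D(Z)-D(Y)$ is bounded. As $X$ and $X'$ are exchangeable given $Z$, we have $\EE[D(Z)]=0$, and so $\Delta_v(p)=\EE[D(Y)-D(Z)]$.

    If $Y\notin S$ or $X=X'$, then $D(Y)=D(Z)$. Otherwise, $Y-Z=-v_X(Z)+O(\|v\|^2)$, and Taylor's theorem gives
    \begin{equation}
        D(Y)-D(Z)=-v_X(Z)\cdot\nabla(d_X-d_{X'})(Z)+O(\|v\|^2).
    \end{equation}
    Taking expectations, symmetrizing in $(X,X')$, and using $\PP[X\ne X']\le g(p)$, we obtain $\Delta_v(p)=-\ip{v}{\nabla d}^v+O(\|v\|^2g(p))$. Now \eqref{eq:expD} follows from \eqref{eq:formbounds}.

    Next, let $\pi_x=p_xw_x^v/w_p^v$ be the posterior, and restrict sums to inputs with $p_x>0$. The only part of $h_v(p)$ that depends on $v$ is $-\sum_x\int_Sp_xw_x^v\log\pi_x$. With $\tilde u_x=u_x\circ T_x^{-1}$, the densities satisfy the continuity equation $\partial_\tau w_x^v=-\operatorname{div}(w_x^v\tilde u_x)$. We also have $\sum_x\pi_x\partial_\tau\log\pi_x=0$. Since $\tilde u_x$ is supported in $S$, integration by parts gives
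    \begin{equation}
        \partial_\tau h_v(p)=-\sum_x\int_Sp_xw_x^v\,\tilde u_x\cdot\nabla\log\pi_x=-\ip{\tilde u}{\nabla\ell^v}^v ,
    \end{equation}
    where the last step uses $\nabla\log\pi_x=\sum_{x'}\pi_{x'}(\nabla\ell_x^v-\nabla\ell_{x'}^v)$ and symmetrization. The right-hand side is jointly continuous in $(\tau,p)$, and the densities are uniformly continuous in $\tau$ on $S$, so the path is regular. Since $\tilde u=u+O(\|u\|\,\|v\|)$, we obtain \eqref{eq:exph} from \eqref{eq:close} and \eqref{eq:formbounds}.

    Finally, \eqref{eq:expI} follows by integrating \eqref{eq:exph} along $\tau\mapsto\tau v$ for $\tau\in[0,1]$.
\end{proof}

\subsection*{\bf Step 3: A Consequence of Misalignment}

The linear independence of two vector fields is witnessed by their values at finitely many points. Choose a smooth function $\chi\ge0$, with compact support $S\subset\Oc$, that is positive at such points for every pair of inputs. Then for each $x\ne x'$, the quadratic form
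\begin{equation}
    (s,t)\mapsto\int\chi\,\big|s\nabla(d_x-d_{x'})-t\nabla(\ell_x-\ell_{x'})\big|^2dy
\end{equation}
is positive definite. Define
\begin{equation}
    A_p=\ip{\chi\nabla d}{\nabla d},\qquad B_p=\ip{\chi\nabla d}{\nabla\ell}=\ip{\chi\nabla\ell}{\nabla d},\qquad J_p=\ip{\chi\nabla\ell}{\nabla\ell}.
\end{equation}
Since the ratio $w_xw_{x'}/w_p$ in \eqref{eq:form} is bounded above and below, there are constants $0<\gamma\le\Gamma$ such that
\begin{equation}
    \gamma(s^2+t^2)g(p)\le s^2A_p-2stB_p+t^2J_p\le\Gamma(s^2+t^2)g(p) \label{eq:definite}
\end{equation}
for all $p$, $s$ and $t$. In particular, $A_p$ and $J_p$ lie in $[\gamma g(p),\Gamma g(p)]$, and $|B_p|\le\Gamma g(p)$.

\subsection*{\bf Step 4: Construct the Path}

Set $N=2\Gamma/\gamma\ge2$. For $\tau\in[1/N,N]$ and a small $\delta>0$, let
\begin{equation}
    v(\tau)=\delta\,\tau^{N-1}\chi\,\big(\tau\nabla d-\nabla\ell\big). \label{eq:thepath}
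\end{equation}
At the start of the path, the displacement is mainly along $-\nabla\ell$, which makes $Z$ less informative than $Y$. At the end, it is mainly along $\nabla d$, so that a replica which ties with the input at $Z$ beats it at $Y$. The factor $\tau^{N-1}$ is what allows us to pass between these two regimes.

Below, the implied constants may depend on $N$, but not on $\delta$, $\tau$ or $p$. Lemma \ref{lem:expand} gives
\begin{align}
    \Delta_\tau(p)&=-\delta\tau^{N-1}\big(\tau A_p-B_p\big)+O(\delta^2g(p)), \label{eq:pathD}\\
    \partial_\tau h_\tau(p)&=-\delta\tau^{N-2}\big(N\tau B_p-(N-1)J_p\big)+O(\delta^2g(p)).
\end{align}
Therefore,
\begin{align}
    \partial_\tau h_\tau(p)-N\Delta_\tau(p)&=\delta\tau^{N-2}\Big(N\big(\tau^2A_p-2\tau B_p+J_p\big)-J_p\Big)+O(\delta^2g(p))\\
    &\ge\delta\tau^{N-2}\,\Gamma g(p)+O(\delta^2g(p)),
\end{align}
where we used \eqref{eq:definite} and $N\gamma-\Gamma=\Gamma$. Thus \eqref{eq:along} holds with $\mu=N$ when $\delta$ is sufficiently small.

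At $\tau=N$, we have $NA_p-B_p\ge\Gamma g(p)$. Hence \eqref{eq:pathD} gives, for sufficiently small $\delta$,
\begin{equation}
    \Delta_N(p)\le-\tfrac12\delta N^{N-1}\Gamma\,g(p).
\end{equation}
Since $\zeta_N(p)\le g(p)$, condition \eqref{eq:end} also holds.

\subsection*{\bf Step 5: Deduce the Loss}

At $\tau=1/N$, we have $J_p-B_p/N\ge\frac12\gamma g(p)$. By \eqref{eq:expI},
\begin{equation}
    I(p,V_{1/N})=I(p,W)-\delta N^{1-N}\big(J_p-B_p/N\big)+O(\delta^2g(p))\le I(p,W)-c\,g(p),
\end{equation}
where $c=\frac14\gamma\delta N^{1-N}$ and $\delta$ is sufficiently small. Theorem \ref{thm:path} now gives \eqref{eq:loss}.

Misalignment implies that the $W_x$ are distinct, so $C(W)>0$. The continuous function $I(p,W)-c\,g(p)$ is zero at point masses, and is strictly less than $I(p,W)$ elsewhere. Its maximum is therefore strictly less than $C(W)$, and so $C(V_{1/N})<C(W)$. The remaining claims follow from Theorem \ref{thm:path}.

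\section{Proof of Theorem \ref{thm:order}}\label{sec:prooforder}

We identify an input distribution with the probability $p$ of the symbol $1$, so that $g(p)=2p(1-p)$. Let $P\in(0,1)$ be the capacity-achieving value, and write $s=p-P$.

\subsection*{\bf Step 1: Achievability}

With input distribution $P$, the rate \eqref{eq:gmi} equals $C(W)-\EE[D(\pi(Y)\|\pi_\epsilon(Y))]$. Here $D$ is the binary divergence, and the log-odds of $\pi_\epsilon$ exceed those of $\pi$ by $\epsilon e$. The second derivative of $z\mapsto\log(1+\exp z)$ is at most $\frac14$, so this divergence is at most $\epsilon^2\|e\|_\infty^2/8$. This proves the upper bound in \eqref{eq:order}.

\subsection*{\bf Step 2: Choose a Displacement}

On $\Oc$, we use the coordinate
\begin{equation}
    t=\frac{w_1-w_0}{w_P}=\frac{\pi-P}{P(1-P)},
\end{equation}
for which $w_p=w_P(1+st)$. Let $\rho(t)=e'/\lambda'$. By hypothesis, $\rho''>0$ on some interval. Choose a smooth $f\ge0$ with compact support in that interval and $\int f\,dt=1$. Then $\kappa\triangleq\int\rho f''dt=\int\rho''f\,dt>0$.

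Set $\omega=f''-\frac12\epsilon\kappa f$ and $v_0=0$, and define $v_1$ by
\begin{equation}
    \frac{w_0w_1}{w_P}\,v_1\lambda'=\omega(t)\,\frac{dt}{dy}.
\end{equation}
The norm $\|v\|$ is bounded uniformly in $\epsilon\le1$, and \eqref{eq:form} gives
\begin{equation}
    \ip{v}{\nabla\ell}=p(1-p)\int\frac{\omega}{1+st}\,dt,\qquad\ip{v}{\nabla d}=p(1-p)\int\frac{\omega\,(1+\epsilon\rho)}{1+st}\,dt .
\end{equation}
On the support of $f$, the ratio $1+st=w_p/w_P$ is bounded above and below, uniformly in $p$. Integrating by parts twice, we find that
\begin{equation}
    K(s)\triangleq\int\frac{f''}{1+st}\,dt=2s^2\int\frac{f}{(1+st)^3}\,dt\in[k_1s^2,k_2s^2]
\end{equation}
for some constants $k_1,k_2>0$. It follows that
\begin{align}
    \ip{v}{\nabla\ell}&=p(1-p)\Big(K(s)-\tfrac12\epsilon\kappa+O(\epsilon|s|)\Big), \label{eq:vl}\\
    \ip{v}{\nabla d}&=p(1-p)\Big(K(s)+\tfrac12\epsilon\kappa+O(\epsilon|s|+\epsilon^2)\Big)\ge\tfrac14\epsilon\kappa\,p(1-p). \label{eq:vd}
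\end{align}
The last inequality holds for small $\epsilon$, since $k_1s^2-O(\epsilon|s|)\ge-O(\epsilon^2)$.

\subsection*{\bf Step 3: Deduce the Loss}

We use the single test channel given by the displacement $\beta\epsilon v$, where $\beta>0$ is a small constant. By \eqref{eq:expD} and \eqref{eq:vd},
\begin{equation}
    \Delta(p)\le-\beta\epsilon^2p(1-p)\big(\tfrac14\kappa-O(\beta)\big),
\end{equation}
so \eqref{eq:end} holds when $\beta$ is small. Theorem \ref{thm:path} then gives $C_{q_\epsilon}(W)\le\max_pI(p,V)$.

Let $W_p=pW_1+(1-p)W_0$. Since $D(W_x\|W_P)=C(W)$ for both inputs, Pinsker's inequality gives $I(p,W)=C(W)-D(W_p\|W_P)\le C(W)-k_3s^2$ for some $k_3>0$. Using \eqref{eq:expI}, \eqref{eq:vl} and $p(1-p)=P(1-P)+O(|s|)$, we obtain
\begin{align}
    I(p,V)&\le C(W)-k_3s^2-\tfrac12\beta\epsilon^2\kappa P(1-P)+O\big(\beta\epsilon s^2+\beta\epsilon^2|s|+\beta^2\epsilon^2\big)\\
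    &\le C(W)-\beta\epsilon^2\big(\tfrac12\kappa P(1-P)-O(\beta)\big),
\end{align}
where the second line follows for small $\epsilon$ by maximizing over $s$. Fixing a sufficiently small $\beta$ proves the lower bound in \eqref{eq:order}.

\section{Conclusion}

We have given a single-letter converse for mismatched decoding that interpolates between auxiliary channels. On channels with smooth output densities, it shows that no codebook can remove the loss due to a metric that is misaligned on every pair of inputs. For binary inputs, it identifies the capacity-achieving metrics exactly. We have also determined the order of the loss for a class of small mismatches, and settled the comparison between successive and maximum-metric decoding raised in \cite{Successive}.

The main question left open is whether the analog of Corollary \ref{cor:binary} holds for every binary-input DMC with positive transition probabilities. Our proof displaces the output by a small amount, which is not possible on a fixed finite alphabet. It would also be of interest to characterize the capacity-achieving metrics for larger input alphabets, and to find the order of the loss in the concave case excluded from Theorem \ref{thm:order}.

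\appendices

\section{Proof of Corollary \ref{cor:binary}}\label{app:binary}

Write $f=d_1-d_0$ and $\lambda=\ell_1-\ell_0$, and let $\Oc$ be an open set of full measure on which $f$, $\ell_0$ and $\ell_1$ are smooth. A locally Lipschitz function on $\RR^k$ whose gradient vanishes almost everywhere is constant. Since $C(W)>0$, the field $\nabla\lambda$ is therefore non-zero. If the two inputs are misaligned, then \eqref{eq:affine} fails, and $C_q(W)<C(W)$ by Theorem \ref{thm:loss}. Otherwise, $f=s\lambda+b$ for some real $s$ and $b$, and there are three cases:
\begin{itemize}
    \item If $s>0$, then \eqref{eq:decoder} is the ML rule on any constant-composition codebook. A capacity-achieving sequence for ML decoding keeps its rate when it is expurgated to have small maximal error and then restricted to its most common composition. Hence $C_q(W)=C(W)$.
    \item If $s=0$, then the ranking of the codewords does not depend on the output, so $C_q(W)=0$.
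    \item If $s<0$, take a test channel with constant $Z$. Then $\zeta(p)=2p_0p_1$ and $\Delta(p)=s\,p_0p_1\big(D(W_1\|W_0)+D(W_0\|W_1)\big)$. Thus \eqref{eq:end} holds, and Theorem \ref{thm:path} gives $C_q(W)=0$.
\end{itemize}

\section{Proof of Proposition \ref{prop:compare}}\label{app:compare}

Let $f=\lambda+\epsilon e$, where $\lambda$ is now linear. Choose measurable functions $f_j$, each taking finitely many values, such that $\int|f_j-f|\,dW_x\to0$ for $x=0,1$. Let $W^{(j)}$ be the DMC with output $f_j(Y)$, and let $q^{(j)}$ have $d_0=0$ and $d_1$ equal to this output. A codebook for $(W^{(j)},q^{(j)})$ has the same error probability on $W$ under the metric with $d_1-d_0=f_j$. Since $e$ is non-zero and compactly supported, the two inputs are misaligned for $q_\epsilon$. After discarding finitely many $j$, the last claim of Theorem \ref{thm:loss} gives $C_{q^{(j)}}(W^{(j)})\le C(W)-c'$.

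We now bound $\overline{C}_{q^{(j)}}(W^{(j)})$ from below, using the uniform input, which achieves $C(W)$. For small $\epsilon$, the map $r=\lambda\circ f^{-1}$ is increasing, equals the identity outside a fixed compact set, and differs from the identity by $O(\epsilon)$ in $C^2$. Define $\psi_1=1/(1+\exp(-r))$ and $\psi_0=1-\psi_1$. The logarithm of the logistic function has a strictly negative second derivative, so $\log\psi_0$ and $\log\psi_1$ are concave and Lipschitz for small $\epsilon$. Moreover, $\psi_x(f(y))$ is the true posterior probability of $x$, and hence
\begin{equation}
    C(W)=\log2+\EE[\log\psi_X(f(Y))].
\end{equation}

Consider any $Z$ that is feasible in \eqref{eq:genie}, and let $m_x(z)=\EE[f_j(Y)|X=x,Z=z]$. Fix a value $z$ that is possible under both inputs. Let $U$ equal $X$ when $Z\ne z$, and a third symbol when $Z=z$. For this $U$, the constraint in \eqref{eq:genie} reduces to $m_1(z)\le m_0(z)$. Since $\psi_1$ is increasing, it follows that $\psi_0(m_0(z))+\psi_1(m_1(z))\le1$.

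Thus, for every $z$, the values $\psi_x(m_x(z))$ sum to at most one over the inputs $x$ that are possible given $z$. Gibbs' inequality and Jensen's inequality now give
\begin{equation}
    I(X;Z)\ge\log2+\EE[\log\psi_X(m_X(Z))]\ge\log2+\EE[\log\psi_X(f_j(Y))].
\end{equation}
The right-hand side does not depend on $Z$, and it tends to $C(W)$ because each $\log\psi_x$ is Lipschitz.

\section{Proof of Theorem \ref{thm:mac}}\label{app:mac}

\emph{Part 1.} Take a maximum-metric code with $M_1M_2\ge2$ and error probability $\pe$. Choose $i^*$ and $j^*$ such that the error probability is at most $\pe$ given $\msg_1=i^*$, and also given $\msg_2=j^*$. Form a code of twice the length with codewords $(\xv_1^{(i)},\xv_1^{(i^*)})$ and $(\xv_2^{(j^*)},\xv_2^{(j)})$. The metric of the pair $(i,j)$ then factorizes as $a_ib_j$, with one factor from each half. With probability at least $1-2\pe$, both $a_{\msg_1}$ and $b_{\msg_2}$ are positive and are the unique maxima of their families. In that case, both steps of \eqref{eq:successive} are correct. Odd block lengths are handled by using codes of consecutive lengths in the two halves.

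For the remaining parts, we take $\Xc_1=\Xc_2=\{1,\dots,k\}$ and the noiseless channel $Y=(Y_1,Y_2)=(X_1,X_2)$.

\emph{Part 2.} Let
\begin{equation}
    q(x_1,x_2,y)=\begin{cases}2&x_1=y_1,\ x_2=y_2\\0&x_1=y_1,\ x_2\ne y_2\\1&x_1\ne y_1.\end{cases}
\end{equation}
The transmitted pair is the unique maximizer in each coordinate, so uncoded transmission gives $\Rc_{\mathrm{max}}=[0,\log k]^2$.

Now consider successive decoding when $(i,j)$ is sent. Let $A(i,i')$ be the set of coordinates in which $\xv_1^{(i)}$ and $\xv_1^{(i')}$ agree. Let $N_j(A)$ be the number of codewords of user 2 that agree with $\xv_2^{(j)}$ on $A$. In the first step, message $i'$ has the score $2^{|A(i,i')|}N_j(A(i,i'))$. If $(i,j)$ is decoded correctly, then $\xv_2^{(j)}$ has no duplicate, so the score of $i$ is $2^n$. Hence
\begin{equation}
    N_j(A(i,i'))\le2^n\qquad\text{for all }i'. \label{eq:count}
\end{equation}
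Suppose that $\pe\le\frac14$, and call $i$ \emph{good} if $(i,j)$ is decoded correctly for at least half of the values of $j$. At least $M_1/2$ messages are good, and their codewords are distinct. Fix a good $i$. For any $i'$, grouping the successful values of $j$ by the restriction of $\xv_2^{(j)}$ to $A(i,i')$ and applying \eqref{eq:count} gives $M_2/2\le2^nk^{|A(i,i')|}$.

A codeword $\xv_1^{(i')}$ is determined by the set $A(i,i')$ and its entries outside this set. There are at most $2^n$ such sets, and each leaves at most $k^{n-|A(i,i')|}\le2^{n+1}k^n/M_2$ choices. Therefore $M_1/2\le2^{2n+1}k^n/M_2$, that is, $M_1M_2\le4(4k)^n$.

\emph{Part 3.} Let
\begin{equation}
    q(x_1,x_2,y)=\begin{cases}3&x_1=y_1,\ x_2=y_2\\4&x_1\ne y_1,\ x_2=y_2\\2&x_1=y_1,\ x_2\ne y_2\\1&x_1\ne y_1,\ x_2\ne y_2.\end{cases}
\end{equation}
When $(i,j)$ is sent, every pair $(i',j)$ has at least as large a metric. Maximum-metric decoding therefore fails unless $M_1=1$. When $M_1=1$, user 2 can transmit uncoded, so $\Rc_{\mathrm{max}}=\{0\}\times[0,\log k]$.

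For successive decoding, let both users transmit uncoded. The sum in \eqref{eq:successive} then factorizes over the coordinates. Each factor equals $2k+1$ if $x_1=y_1$, and $k+3$ otherwise. Since $k\ge3$, the first step is always correct. The second step is also correct, since $3>2$. Hence $\Rc_{\mathrm{suc}}=[0,\log k]^2$.

\end{document}
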